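# A short proof of the mean square formula for truncated Möbius sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S(x,z)$ be the sum of $\big(\sum_{d\mid n,\,d\le z}\mu(d)\big)^2$ over $n\le x$. De la Bretèche, Dress and Tenenbaum proved that $S(x,z)/x$ approaches an explicit constant $L>0$, with an error of Korobov–Vinogradov strength in $\min(z,x/z)$. We give a short proof of their theorem, including the value of $L$. It starts from the classical bound for the Mertens function and treats all $z\le x$ at once, without contour integration or complementary divisors.

**Keywords:** Möbius function, truncated divisor sums, mean square, convolution method.

**2020 Mathematics Subject Classification:** 11A25, 11N37, 11N56.

## 1. Introduction

Let $\mu$ be the Möbius function. We are concerned with the sums
$$M(n,z):=\sum_{d\mid n,\ d\le z}\mu(d),\qquad S(x,z):=\sum_{n\le x}M(n,z)^2,\qquad S(z):=\sum_{d,t\le z}\frac{\mu(d)\mu(t)}{[d,t]},$$
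where $x,z\ge1$. Sums of this kind occur in Selberg's sieve [5], in the bilinear terms of Vaughan's identity [6], and in zero-density estimates [3], [10].

Opening the square gives
$$S(x,z)=\sum_{d,t\le z}\mu(d)\mu(t)\Big\lfloor\frac{x}{[d,t]}\Big\rfloor=xS(z)+O(z^2).\tag{1.1}$$
Dress, Iwaniec and Tenenbaum [4] showed that, as $z\to\infty$, the sum $S(z)$ tends to
$$L:=\frac1{2\pi}\int_{\mathbb R}\prod_p\Big(1-\frac1p\Big)\Big(1+\frac{|1-p^{-i\tau}|^2-1}{p}\Big)\frac{\mathrm d\tau}{\tau^2}.\tag{1.2}$$
Balazard, Naimi and Pétermann [1] obtained the rate $S(z)-L\ll\mathcal L(3z)^{-c}$ for some $c>0$, where
$$\mathcal L(y):=\exp\big\{(\log y)^{3/5}/(\log\log y)^{1/5}\big\}\qquad(y\ge3).$$
The error term in (1.1) is too large once $z$ reaches $\sqrt x$. De la Bretèche, Dress and Tenenbaum [2] overcame this with the following theorem, of which we give a simpler proof.

**Theorem 1.1.** *For some absolute constant $c>0$, the estimate*
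$$S(x,z)=Lx+O\Big(\frac{x}{\mathcal L(3\xi)^c}\Big)\tag{1.3}$$
*holds uniformly for $\xi\ge1$ and $\xi\le z\le x/\xi$.*

*Remark.* No result of [1], [2] or [4] is used below. The estimates for $S(z)$ quoted above follow from (1.1) and (1.3) on taking $\xi=z$ and letting $x\to\infty$.

The proof in [2] begins with a uniform asymptotic formula for a family of variants of $S(z)$. This is obtained by complex integration, and the limits are identified by analytic continuation. Three ranges of $z$ are then treated separately. Large $z$ requires a passage to complementary divisors, and $z$ near $\sqrt x$ requires Perron's formula.

Here one convolution removes all coprimality conditions from (1.1). In the resulting sum we drop the integer parts (Lemma 2.1) and replace a sum by an integral (Lemma 2.2). That integral does not depend on $z$, and it yields (1.2) directly.

The tools are classical. Lemma 2.1 is a two-variable form of the truncation argument behind Axer's theorem [8, §8.1]. The Euler product factorization is a standard one in the study of Selberg's weights. Summing over a common divisor of $d$ and $t$, and using Plancherel's formula for the constant, are ideas from [4] and [2]. For the logarithmically smoothed weights of Graham [5], Ramaré [9, Theorem 10.1] had already avoided complementary divisors, by an argument using bounds for $\zeta(s)$ in its zero-free region.

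## 2. Proof

Put $m(y):=\sum_{n\le y}\mu(n)/n$ for $y>0$. Our arithmetic input is the prime number theorem in the form [7, Theorem 12.7]
$$\sum_{n\le y}\mu(n)\ll y\,\mathcal L(y)^{-c_0}\qquad(y\ge3),$$
where $c_0>0$ is absolute. Since $\sum_{n\ge1}\mu(n)/n=0$, partial summation gives $m(y)\ll\mathcal L(y)^{-c_0/2}$. In particular, $m$ is bounded.

Fix $c:=c_0/12$ and define the decreasing function $E(y):=\mathcal L(y+5)^{-c}$ for $y>0$. As $\mathcal L(y^3)\le\mathcal L(y)^2$, we have
$$\frac1y\Big|\sum_{n\le y}\mu(n)\Big|+|m(y)|\ll E(y^3)^3\qquad(y\ge1).\tag{2.1}$$
We shall also use the elementary bounds
$$y^{-1/6}\ll E(y)\ll\frac1{(\log 2y)^2}\quad(y\ge1),\qquad E(y/q)\ll q^{1/6}E(y)\quad(y>0,\ q\ge1).\tag{2.2}$$
The last one holds because the derivative of $t\mapsto\log\mathcal L(e^t)$ tends to $0$. Splitting into dyadic intervals, we deduce that
$$\sum_{g\le y}\frac{E(y/g)}{g}+\int_0^yE(y/w)\frac{\mathrm dw}{w}\ll\sum_{r\ge0}E(2^r)\ll1\qquad(y\ge1).\tag{2.3}$$

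The first lemma allows us to pass the barrier $z=\sqrt x$, since its error term does not depend on the lengths of the sums.

**Lemma 2.1.** *Uniformly for $X,u,v>0$,*
$$\sum_{a\le u,\ b\le v}\mu(a)\mu(b)\Big\lfloor\frac X{ab}\Big\rfloor=Xm(u)m(v)+O\big(XE(X)^2\big).$$

*Proof.* If $X<1$, the left side vanishes and $E(X)\gg1$, so the claim is clear. Suppose $X\ge1$, put $T:=X^{1/3}$, and let $D(u,v)$ be the left side minus $Xm(u)m(v)$. For $u>T$ and any $v$, writing $\lfloor X/(ab)\rfloor=\sum_{r\le X/(ab)}1$ gives
$$D(u,v)-D(T,v)=\sum_{\substack{br\le X\\ b\le v}}\mu(b)\sum_{T<a\le\min(u,\,X/(br))}\mu(a)\ -\ X\{m(u)-m(T)\}\,m(v).$$
By (2.1), the sum over $a$ is $\ll XE(X)^3/(br)$, and $m(u)-m(T)\ll E(X)^3$. Hence
$$D(u,v)-D(T,v)\ll XE(X)^3(\log 2X)^2\ll XE(X)^2.$$
The same holds in the second variable, so we may assume that $u,v\le T$. Then trivially $|D(u,v)|\le T^2=X^{2/3}\ll XE(X)^2$. $\square$

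**Lemma 2.2.** *The measure $\mathrm d\nu(\tau):=\mathrm d\tau/\big(2\pi\tau^2|\zeta(1+i\tau)|^2\big)$ on $\mathbb R$ is finite and, uniformly for $u,v>0$,*
$$\sum_{g\ge1}\frac{m(u/g)\,m(v/g)}{g}=\int_{\mathbb R}(u/v)^{i\tau}\,\mathrm d\nu(\tau)+O\big(E(u)\big).$$

*Proof.* By (2.1), the function $t\mapsto m(e^t)$, which vanishes for $t<0$, lies in $L^1(\mathbb R)\cap L^2(\mathbb R)$. We have
$$\int_0^\infty m(e^t)e^{-st}\,\mathrm dt=\frac1{s\,\zeta(1+s)}$$
for $\Re s>0$ by termwise integration, and for $\Re s=0$ by continuity. Put $F(w):=m(u/w)m(v/w)/w$. Plancherel's formula shows that $\nu$ is finite and that
$$\int_0^\infty F(w)\,\mathrm dw=\int_{\mathbb R}(u/v)^{i\tau}\,\mathrm d\nu(\tau).$$

It remains to compare this integral with $\sum_{g\ge1}F(g)$. By symmetry, and since $E$ decreases, we may assume $v\le u$. If $u<1$, the sum is zero and the integral is bounded, as required. So let $u\ge1$.

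For $w\le\sqrt u$, (2.1) gives $F(w)\ll E(u)E(u/w)/w$. By (2.3), this range contributes $O(E(u))$ to both the sum and the integral.

On $[\sqrt u,\infty)$, the sum and the integral differ by at most the supremum of $|F|$ plus the total variation of $F$. The factors $m(u/w)$ and $m(v/w)$ are bounded, and each has variation at most $\sum_{a\le u}1/a$. The factor $1/w$ has supremum and variation $1/\sqrt u$. The difference is therefore $\ll(\log 2u)/\sqrt u\ll E(u)$. $\square$

*Proof of Theorem 1.1.* In (1.1), write $d=ga$ and $t=gb$ with $g=(d,t)$. The non-zero terms correspond exactly to the triples for which $abg$ is squarefree, so
$$S(x,z)=\sum_{ga\le z,\ gb\le z}\mu(a)\mu(b)\mu(abg)^2\Big\lfloor\frac{x}{abg}\Big\rfloor.\tag{2.4}$$

We first remove the factor $\mu(abg)^2$. A multiplicative function $f$ of three variables is determined by its local series $\sum_{\alpha,\beta,\gamma\ge0}f(p^\alpha,p^\beta,p^\gamma)A^\alpha B^\beta C^\gamma$, and Dirichlet convolution multiplies these series. As functions of $(a,b,g)$, the weights $\mu(a)\mu(b)\mu(abg)^2$ and $\mu(a)\mu(b)$ have local series $1-A-B+C$ and $(1-A)(1-B)/(1-C)$ respectively. Thus the first weight is the convolution of the second with the multiplicative function $h$ whose local series is
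$$P(A,B,C):=\frac{(1-A-B+C)(1-C)}{(1-A)(1-B)}=1-\frac{(A-C)(B-C)}{(1-A)(1-B)}.$$
The last expression shows that
$$\sum_{j,k,l\ge1}\frac{|h(j,k,l)|}{(jkl)^{2/3}}\le\prod_p\Big(1+\frac4{(p^{2/3}-1)^2}\Big)<\infty.\tag{2.5}$$
Inserting the convolution in (2.4) replaces $(a,b,g)$ by $(ja,kb,lg)$. With $q:=jkl$, $u:=z/(jl)$ and $v:=z/(kl)$, we obtain
$$S(x,z)=\sum_{j,k,l\ge1}h(j,k,l)\,W_{j,k,l},\qquad W_{j,k,l}:=\sum_{g\le z}\ \sum_{a\le u/g,\ b\le v/g}\mu(a)\mu(b)\Big\lfloor\frac{x}{qgab}\Big\rfloor.$$

Apply Lemma 2.1 to the inner sum, with $X=x/(qg)$. Since $z\le x$, it follows from (2.2) and (2.3) that the resulting error in $W_{j,k,l}$ is
$$\ll\frac{x}{q^{2/3}}\sum_{g\le z}\frac{E(x/g)^2}{g}\le\frac{xE(x/z)}{q^{2/3}}\sum_{g\le x}\frac{E(x/g)}{g}\ll\frac{xE(x/z)}{q^{2/3}}.$$
The main term is $(x/q)\sum_{g\le z}m(u/g)m(v/g)/g$, in which the condition $g\le z$ is redundant because $u\le z$. We evaluate it by Lemma 2.2, noting that $u/v=k/j$ and $E(u)\ll q^{1/6}E(z)$. As both $z$ and $x/z$ are at least $\xi$, we get
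$$W_{j,k,l}=\frac xq\int_{\mathbb R}(k/j)^{i\tau}\,\mathrm d\nu(\tau)+O\Big(\frac{xE(\xi)}{q^{2/3}}\Big).$$
By (2.5) and the finiteness of $\nu$, we may multiply by $h(j,k,l)$ and sum under the integral sign. This gives
$$S(x,z)=x\int_{\mathbb R}H(\tau)\,\mathrm d\nu(\tau)+O\big(xE(\xi)\big),\tag{2.6}$$
where
$$H(\tau):=\sum_{j,k,l\ge1}\frac{h(j,k,l)}{j^{1+i\tau}k^{1-i\tau}l}=\prod_pP\big(p^{-1-i\tau},p^{-1+i\tau},p^{-1}\big).$$

Finally, for $\tau\ne0$, the Euler product $\prod_p(1-p^{-1-i\tau})$, taken over increasing $p$, converges to $1/\zeta(1+i\tau)$; see [11, §3.15]. Its squared modulus cancels the denominators in $P$, whence
$$\frac{H(\tau)}{|\zeta(1+i\tau)|^2}=\prod_p\Big(1-\frac1p\Big)\Big(1+\frac{1-p^{-i\tau}-p^{i\tau}}{p}\Big).$$
This is the product in (1.2), so $\int_{\mathbb R} H\,\mathrm d\nu=L$. Moreover $L>0$, because $H(\tau)$ is an absolutely convergent product of positive factors. Since $E(\xi)\asymp\mathcal L(3\xi)^{-c}$, formula (2.6) is (1.3). $\square$

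## Bibliography

[1] M. Balazard, M. Naimi & Y.-F. S. Pétermann, Étude d'une somme arithmétique multiple liée à la fonction de Möbius, *Acta Arith.* **132** (2008), 245–298.

[2] R. de la Bretèche, F. Dress & G. Tenenbaum, Remarques sur une somme liée à la fonction de Möbius, *Mathematika* **66** (2020), 416–421; arXiv:1902.09956.

[3] S. Chourasiya, N. Palojärvi & T. Trudgian, Arithmetic sums and a zero-density estimate, arXiv:2612.29865.

[4] F. Dress, H. Iwaniec & G. Tenenbaum, Sur une somme liée à la fonction de Möbius, *J. reine angew. Math.* **340** (1983), 53–58.

[5] S. Graham, An asymptotic estimate related to Selberg's sieve, *J. Number Theory* **10** (1978), 83–94.

[6] H. A. Helfgott, The ternary Goldbach problem, arXiv:1501.05438.

[7] A. Ivić, *The Riemann Zeta-Function*, Wiley, New York, 1985.

[8] H. L. Montgomery & R. C. Vaughan, *Multiplicative Number Theory I. Classical Theory*, Cambridge University Press, 2007.

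[9] O. Ramaré, On the behaviour of $\gamma\operatorname{Log}p$ modulo 1, arXiv:1203.1759.

[10] O. Ramaré & S. Zuniga-Alterman, On a Möbius double sum, arXiv:2603.25961.

[11] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd edition, revised by D. R. Heath-Brown, Oxford University Press, 1986.
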